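\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\id}{id}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}

\title[G-functions at CM points via formal logarithms]{Local relations among values of G-functions at CM points via formal logarithms}
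\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Papas: the G-functions of a family of elliptic curves, centered at a CM point, satisfy a non-trivial quadratic relation at any other CM point and at each place of proximity. The proof uses no crystalline cohomology and does not distinguish cases according to the CM fields. At finite places it rests on the formal logarithm of an elliptic curve and on the boundedness of the sequence $\pi^k/k$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a family of elliptic curves $f:\CE\rightarrow S$ over a smooth curve defined over a number field $K$, and a point $s_0\in S(K)$ whose fiber has complex multiplication by a field $F_0$. Solving the Gauss--Manin equations in a local parameter $x$, on a finite cover of $S$, produces a $2\times2$ matrix $Y_G$ of G-functions centered at $s_0$. At each place $v$ this matrix converges on a disc around the center. One calls $v$ a place of proximity of a point $s$ when a lift of $s$ lies in that disc. The definitions are recalled in Section~\ref{section:background}.

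The purpose of this note is to give a short proof of the following result, which is \cite[Theorem~1.1]{PapCM}. Here $I(\SL_2)$ is the ideal generated by $X_{1,1}X_{2,2}-X_{1,2}X_{2,1}-1$.

\begin{theorem}[Papas]\label{main}
Let $s\in S(\bar{\Q})$ be such that $\CE_s$ has complex multiplication by a field $F_s$. Set $L_s:=K(s)F_0F_s$, so that $[L_s:K(s)]\leq4$.

For every place $v$ of $L_s$ that is a place of proximity of $s$, there is a homogeneous quadratic polynomial $R_{s,v}\in L_s[X_{i,j}:1\leq i,j\leq2]$ with
$$
\iota_v\bigl(R_{s,v}(Y_G(x(s)))\bigr)=0\qquad\text{and}\qquad R_{s,v}\notin I(\SL_2).
$$

Moreover, one polynomial $R_{s,\mathrm{ord}}$ serves for all places of proximity at which $\CE_{s_0}$ has potentially ordinary reduction.
\end{theorem}

Under the normalization $F_0\subset K$ made in \cite{PapCM} we have $[L_s:K(s)]\leq2$, where the proof given there yields the bound $12$. The theorem is the local input for the height bounds of \cite[\S5]{PapCM}, which we do not revisit.

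The first relations of this kind are due to Beukers \cite{Beu}, who treated archimedean places and, under additional hypotheses, finite places. Andr\'e \cite{And} treated supersingular places when $F_s\neq F_0$, using $p$-adic Betti lattices. The proof in \cite{PapCM} has four cases. Two of them quote these authors. The other two use an isogeny $\CE_s\rightarrow\CE_{s_0}$, combined at ordinary places with the slope decomposition of Frobenius.

A more uniform mechanism appears, for pairs of isogenous fibers, in work of Daw, Orr and Papas \cite[\S3]{DOP} and of Papas \cite[Lemma~3.1]{PapZP}. After parallel transport, a composite of isogenies acts as an endomorphism of the common reduction, and so has integral trace. At ordinary places these authors use a commutator. We take both ideas from them. In their arguments, as in \cite{And,PapCM}, the essential step at a place of good reduction is supplied by the de Rham--crystalline comparison theorem of Berthelot--Ogus \cite{BO}. One also needs its compatibility with parallel transport over a ramified base, which comes from Ogus's theory of convergent $F$-isocrystals \cite{Ogus}.

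The simplification offered here is that none of this theory is needed. We replace it by three short lemmas on power series, proved in full. Beyond them, the proof uses only the definition of the Gauss--Manin connection and textbook facts on elliptic curves. All residue characteristics and all ramification indices are handled together.

\subsection{Outline of the relation construction}

Choose non-zero endomorphisms $\alpha$ of $\CE_s$ and $\beta$ of $\CE_{s_0}$ of trace zero. Parallel transport makes them act on the same two-dimensional space $H^1_{dR}(\CE_s)$, by operators $A$ and $B$ of trace zero. Hence $AB+BA$ is a scalar, and this scalar is a quadratic form in the entries of $Y_G(x(s))$. The relation $R_{s,v}$ says that it is a rational integer.

At an archimedean place this holds because $A$ and $B$ preserve a common lattice. At a finite place the reduced endomorphisms satisfy $\tilde\alpha\tilde\beta+\tilde\beta\tilde\alpha=m$ for some $m\in\Z$, and we must show that $AB+BA=m$. The main observation is that an equality of two scalars can be tested on a single vector, and even on its non-zero image under a linear map. We take the invariant differential, and the map that sends a de Rham class to its formal primitive at the origin modulo bounded series. The image is the formal logarithm. It turns the group law into addition, so the identity in characteristic $p$ passes directly to it. We never need to know whether the map is injective, nor to identify its image with a Dieudonn\'e module.

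Formal primitives modulo integral series belong to the explicit Dieudonn\'e theory of Honda, Fontaine and Katz; see \cite[\S5]{Katz}. In particular Lemma~\ref{lemma:congruence} below is the key lemma of \cite[\S5.1]{Katz}, with boundedness in place of divided powers. The computation of a trace on a horizontal quotient has a precedent at places of multiplicative reduction, in \cite[\S3.2.2]{DOP} and \cite[Lemma~3.2]{PapZP}.

\subsection{Notation}

For a place $v$ of a number field, $\C_v$ is $\C$ or $\C_p$, and $\iota_v$ is an embedding of $\bar{\Q}$ in $\C_v$ inducing $v$. A tilde denotes reduction, and $\gamma^\vee$ is the dual of an isogeny $\gamma$. We write $\langle\cdot,\cdot\rangle$ for the cup product on the first de Rham cohomology of an elliptic curve.

\section{Formal primitives of de Rham classes}\label{section:primitives}

In this section $L$ is a finite extension of $\Q_p$, with ring of integers $\CO$ and uniformizer $\pi$. Since $|1/k|\leq k$, we have
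$$
\kappa:=\sup_{k\geq1}|\pi^k/k|<\infty.
$$

\subsection{Power series modulo bounded series}

Let $\CB:=\CO[[z]][1/p]$ be the ring of power series over $L$ with bounded coefficients, and consider the $L$-vector space
$$
\CQ:=\{F\in L[[z]]:F'\in\CB\}/\CB.
$$
For $g\in z\CO[[z]]$, the substitution $F\mapsto F\circ g$ preserves $\CB$. By the chain rule it induces a linear operator on $\CQ$.

\begin{lemma}\label{lemma:congruence}
If $g,h\in z\CO[[z]]$ are congruent modulo $\pi$, then they induce the same operator on $\CQ$.
\end{lemma}

\begin{proof}
Let $F=\sum_{n\geq1}c_nz^n/n$ with $|c_n|\leq M$ for all $n$. The coefficients of
$$
\frac{g^n-h^n}{n}=\sum_{k=1}^{n}\binom{n-1}{k-1}h^{n-k}\,\frac{(g-h)^k}{k}
$$
are bounded by $\kappa$. Hence those of $F\circ g-F\circ h$ are bounded by $M\kappa$.
\end{proof}

\subsection{Expansion at the origin}

Let $E$ be an elliptic curve over $\CO$, given by a Weierstrass equation with unit discriminant, and let $z$ be the standard parameter at the origin \cite[IV.1]{Sil}. Let $R\subset\CO[[z]]$ be the local ring of $E$ at the origin of the special fiber. The restriction of a class $u\in H^1_{dR}(E_L/L)$ to the affine scheme $\spec R[1/p]$ is represented by a form $g\,dz$ with $g\in R[1/p]\subset\CB$. This form is unique up to the differential of an element of $R[1/p]$. We therefore obtain a linear map
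$$
\Phi:H^1_{dR}(E_L/L)\longrightarrow\CQ,\qquad \Phi(u):=\int g\,dz.
$$

An endomorphism $\alpha$ of $E_L$ extends to $E$ and fixes the origin. It thus acts on $R$, by substitution of a series in $z\CO[[z]]$ that we also denote by $\alpha$. Consequently
\begin{equation}\label{eq:functorial}
\Phi(\alpha^*u)=\Phi(u)\circ\alpha.
\end{equation}

Let $\omega$ be a non-zero invariant differential. Then $\Phi(\omega)$ is represented by a non-zero multiple $\ell$ of the formal logarithm. Writing $+_E$ for the formal group law, we have \cite[IV.5]{Sil}
\begin{equation}\label{eq:log}
\ell(z_1+_Ez_2)=\ell(z_1)+\ell(z_2),\qquad \ell\circ[m]=m\ell\quad(m\in\Z).
\end{equation}

\begin{lemma}\label{lemma:nonzero}
We have $\Phi(\omega)\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\ell$ is bounded, and after rescaling it lies in $\CO[[z]]$ and is non-zero modulo $\pi$. The series $[p]$ is also non-zero modulo $\pi$, because multiplication by $p$ on $\widetilde E$ is non-constant. Hence $\ell\circ[p]$ is non-zero modulo $\pi$. This contradicts $\ell\circ[p]=p\ell$.
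\end{proof}

\subsection{Parallel transport}\label{section:transport}

Let $\CA:=\CO\langle t\rangle$ be the ring of power series over $\CO$ whose coefficients tend to $0$. Let $\CE$ be an elliptic curve over $\CA$, again given by a Weierstrass equation with unit discriminant. For $\tau\in\CO$, write $\Phi_\tau$ for the map $\Phi$ attached to the fiber at $t=\tau$.

Recall the description of the Gauss--Manin connection $\nabla$ in \cite{KO}. It commutes with restriction to open subsets. On an affine open subset with \'etale coordinate $z$ over the base, $\nabla_{d/dt}$ sends the class of $g\,dz$ to the class of $(Dg)\,dz$, where $D$ is the unique derivation extending $d/dt$ with $Dz=0$.

\begin{lemma}\label{lemma:transport}
Let $u$ be a horizontal class in the relative de Rham cohomology of $\CE$ over $\CA[1/p]$. Then $\Phi_\tau(u(\tau))=\Phi_0(u(0))$ for every $\tau\in\pi\CO$.
\end{lemma}

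\begin{proof}
In the chart $(z,w)$ of \cite[IV.1]{Sil}, the $w$-derivative of the Weierstrass equation is a unit along the zero section. Inverting it gives an affine neighborhood $V$ of the zero section on which $z$ is an \'etale coordinate. Functions on $V$ expand in $\CA[[z]]$, and $D$ acts on these expansions as $\partial/\partial t$.

Over $V[1/p]$ the class $u$ is represented by a form $g\,dz$. As $u$ is horizontal, there is a function $h$ on $V[1/p]$ with $\partial g/\partial t=\partial h/\partial z$. Both $g$ and $h$ expand in $\CA[[z]][1/p]$. Write
$$
g=\sum_{n\geq1}g_n(t)z^{n-1},\qquad h=\sum_{n\geq0}h_n(t)z^n.
$$
Then $g_n'=nh_n$, and the coefficients of all the $h_n$ are bounded by one constant $M$. The difference $\Phi_\tau(u(\tau))-\Phi_0(u(0))$ is represented by
$$
\sum_{n\geq1}\frac{g_n(\tau)-g_n(0)}{n}\,z^n=\sum_{n\geq1}\Bigl(\int_0^\tau h_n(t)\,dt\Bigr)z^n.
$$
Integrating term by term, we see that each coefficient is bounded by $M\kappa$.
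\end{proof}

\section{Background on the G-functions method}\label{section:background}

We recall the setting of \cite[\S3]{PapCM}. After shrinking $S$ around $s_0$, fix a basis $(e_1,e_2)$ of $H^1_{dR}(\CE/S)$ with $\langle e_1,e_2\rangle=1$. The field $K$ is taken large enough that $\CE_{s_0}$ has good reduction everywhere and that the following data are defined over it: a finite cover $c:S'\rightarrow S$, the points of $S'$ above $s_0$, and a function $x$ that is a local parameter at these points. We allow $c=\id$, which covers the convention of \cite[\S4.1]{PapCM}, where $S'$ is renamed $S$.

Let $\lambda\in S'$ lie above $s_0$, and write $\nabla_{d/dx}e_i=\sum_jG_{i,j}e_j$ on $S'$. The matrix $Y_G=(Y_{i,j})\in M_2(K[[x]])$ centered at $\lambda$ is the solution of
$$
dY/dx=GY,\qquad Y(0)=I_2.
$$
Its determinant is $1$, because the cup product is horizontal.

For each place $v$, the construction provides an open $v$-adic disc $\Delta_v$ in $S'$, with center $\lambda$ and coordinate $x$, which has the following properties.
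\begin{enumerate}
\item[(D1)] The matrix $Y_G$ converges on $\Delta_v$.
\item[(D2)] If $v$ is finite, all points of $\Delta_v$ reduce to the same closed point of an integral model of $S'$, and near that point the family extends to an elliptic scheme.
\end{enumerate}
Property (D2) is how one arranges that the fibers over $\Delta_v$ have the same reduction; see \cite[\S\S2.8, 3.1]{DOP} and \cite[\S3]{PapV}, and also Remark~\ref{remark:discs}. Our proof applies to any discs with these two properties.

\begin{definition}
A place $v$ is a \textbf{place of proximity} of $s\in S(\bar{\Q})$ if some lift $s'\in S'(\bar{\Q})$ of $s$ lies in one of these discs $\Delta_v$. We then fix such a lift and such a disc, and write $x(s)$ for $x(s')$.
\end{definition}

The sections $u_1,u_2$ defined by $e_i=\sum_jY_{i,j}u_j$ are horizontal on $\Delta_v$, and take the values $e_1(s_0),e_2(s_0)$ at $\lambda$. Thus parallel transport from $s'$ to $\lambda$ is the isomorphism
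\begin{equation}\label{eq:T}
\begin{gathered}
T:H^1_{dR}(\CE_s/\C_v)\longrightarrow H^1_{dR}(\CE_{s_0}/\C_v),\\
Te_i(s)=\sum_j\iota_v\bigl(Y_{i,j}(x(s))\bigr)\,e_j(s_0).
\end{gathered}
\end{equation}

\section{Relations among values of G-functions}

\subsection{Notation}\label{section:notation}

Let $s$ be as in Theorem~\ref{main}, and put $E_s:=\CE_s$ and $E_0:=\CE_{s_0}$. Choose $\alpha\in\End(E_s)$ and $\beta\in\End(E_0)$ whose squares are negative integers. Both are defined over $L_s$ by \cite[Theorem~II.2.2]{SilAdv}.

Let $\omega_s$ be a non-zero invariant differential on $E_s$ over $L_s$, and define $a\in L_s^\times$ by $\alpha^*\omega_s=a\omega_s$. The determinant of $\alpha^*$ on $H^1_{dR}(E_s/L_s)$ is $\deg\alpha=-a^2$. Hence there is a class $\eta_s$ with
$$
\alpha^*\eta_s=-a\eta_s,\qquad\langle\omega_s,\eta_s\rangle=1.
$$
Define $b$, $\omega_0$, $\eta_0$ in the same way from $\beta$. Let $P_s\in\SL_2(L_s)$ be the matrix whose rows express $\omega_s,\eta_s$ in the basis $e_1(s),e_2(s)$, and define $P_0$ likewise. None of these choices involves a place.

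Now fix a place of proximity $v$, and omit $\iota_v$ from the notation. By \eqref{eq:T}, the rows of
$$
Z:=P_s\,Y_G(x(s))\,P_0^{-1}\in\SL_2(\C_v)
$$
express $T\omega_s,T\eta_s$ in the basis $\omega_0,\eta_0$. Set
$$
A:=\alpha^*,\qquad B:=T^{-1}\beta^*T,\qquad q:=Z_{1,1}Z_{2,2}+Z_{1,2}Z_{2,1}.
$$
Inverting $Z$, we find
$$
B\omega_s=b\,(q\,\omega_s-2Z_{1,1}Z_{1,2}\,\eta_s),\qquad
B\eta_s=b\,(2Z_{2,1}Z_{2,2}\,\omega_s-q\,\eta_s).
$$
It follows that
\begin{equation}\label{eq:identities}
AB+BA=2abq\cdot\id,\qquad (AB-BA)\,\eta_s=4ab\,Z_{2,1}Z_{2,2}\,\omega_s.
\end{equation}

\subsection{Relations at finite places}

\begin{prop}\label{prop:finite}
If $v$ is finite, then $2abq\in\Z$. If in addition $E_0$ has ordinary reduction at $v$, then $Z_{2,1}Z_{2,2}=0$.
\end{prop}

\begin{proof}
Choose a finite extension $L\subset\C_v$ of $\Q_p$ that contains $L_s$, the field of definition of $s'$, and an element $\rho$ whose absolute value lies strictly between $|x(s)|$ and the radius of $\Delta_v$. Put $t:=x/\rho$. Over the local ring of the closed point in (D2), the family has a Weierstrass equation with unit discriminant. Elements of this local ring are analytic on $\Delta_v$ and bounded by $1$, so they define elements of $\CO\langle t\rangle$. We are thus in the situation of Section~\ref{section:transport}, with $E_0$ the fiber at $0$ and $E_s$ the fiber at $\tau:=x(s)/\rho\in\pi\CO$. The Weierstrass equations of these two fibers are congruent modulo $\pi$, and define the same reduced curve $\widetilde E$.

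Put $\Phi:=\Phi_\tau$. Lemma~\ref{lemma:transport}, applied to $u_1$ and $u_2$, gives $\Phi=\Phi_0\circ T$. By \eqref{eq:functorial} for each of the two fibers, every $u\in H^1_{dR}(E_s/L)$ satisfies
\begin{equation}\label{eq:AB}
\Phi(Au)=\Phi(u)\circ\alpha,\qquad\Phi(Bu)=\Phi(u)\circ\beta.
\end{equation}

The reductions $\tilde\alpha,\tilde\beta\in\End(\widetilde E)$ have negative integers as squares, so their duals are $-\tilde\alpha$ and $-\tilde\beta$. Thus $\gamma:=\tilde\alpha\tilde\beta$ has dual $\tilde\beta\tilde\alpha$, and by \cite[Theorem~III.6.2]{Sil}
$$
\tilde\alpha\tilde\beta+\tilde\beta\tilde\alpha=\gamma+\gamma^\vee=[m],\qquad m:=1+\deg\gamma-\deg(1-\gamma)\in\Z.
$$
In terms of power series, this says that
$$
(\alpha\circ\beta)+_{E_s}(\beta\circ\alpha)\equiv[m]_{E_s}\pmod{\pi}.
$$
Substitute both sides into the logarithm $\ell$ that represents $\Phi(\omega_s)$. By Lemma~\ref{lemma:congruence} and \eqref{eq:log},
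$$
\ell\circ\alpha\circ\beta+\ell\circ\beta\circ\alpha=m\ell\quad\text{in }\CQ.
$$
By \eqref{eq:AB} and \eqref{eq:identities}, the left-hand side is $\Phi((AB+BA)\omega_s)=2abq\,\Phi(\omega_s)$. Lemma~\ref{lemma:nonzero} now gives $2abq=m$.

If $\widetilde E$ is ordinary, then $\End(\widetilde E)$ is commutative \cite[Theorem~V.3.1]{Sil}, so $\alpha\circ\beta\equiv\beta\circ\alpha\pmod\pi$. By Lemma~\ref{lemma:congruence}, \eqref{eq:AB} and \eqref{eq:identities},
$$
0=\Phi\bigl((AB-BA)\eta_s\bigr)=4ab\,Z_{2,1}Z_{2,2}\,\Phi(\omega_s).
$$
We conclude again by Lemma~\ref{lemma:nonzero}.
\end{proof}

\subsection{Relations at archimedean places}

\begin{prop}\label{prop:arch}
If $v$ is archimedean, then $2abq\in\Z$.
\end{prop}

\begin{proof}
Over the disc $\Delta_v$ the local system $R^1f_*\Z$ is constant, and its sections are horizontal. So $T$ maps $H^1(E_s(\C),\Z)$ onto $H^1(E_0(\C),\Z)$. Hence $A$ and $B$ both preserve the lattice $H^1(E_s(\C),\Z)$. By \eqref{eq:identities} the scalar $2abq$ preserves it too, and is therefore an integer.
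\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=(X_{i,j})$ and $W:=P_sXP_0^{-1}$. The entries of $W$ are linear forms over $L_s$ that do not depend on $v$. For a place of proximity $v$, let $m_v$ be the integer $2abq$ of Propositions~\ref{prop:finite} and~\ref{prop:arch}. Define
\begin{align*}
R_{s,v}&:=2ab\,(W_{1,1}W_{2,2}+W_{1,2}W_{2,1})-m_v\det X,\\
R_{s,\mathrm{ord}}&:=W_{2,1}W_{2,2}.
\end{align*}
At $X=\iota_v(Y_G(x(s)))$ we have $W=Z$ and $\det X=1$. So $R_{s,v}$ vanishes there. By Proposition~\ref{prop:finite}, so does $R_{s,\mathrm{ord}}$ whenever $E_0$ has ordinary reduction at $v$.

As $X$ runs over $\SL_2$, so does $W$. At $W=\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $W=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the polynomial $R_{s,v}$ takes the distinct values $2ab-m_v$ and $-2ab-m_v$. At $W=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, the polynomial $R_{s,\mathrm{ord}}$ takes the value $1$. Hence neither belongs to $I(\SL_2)$.
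\end{proof}

\begin{remark}
Our $R_{s,\mathrm{ord}}$ differs from the linear polynomial $X_{1,2}$ obtained, for a suitably normalized basis, in \cite[Proposition~4.1]{PapCM}. That finer statement is not part of Theorem~\ref{main}, and we do not reprove it.
\end{remark}

\begin{remark}\label{remark:discs}
One may weaken (D2) to the pointwise condition that the $j$-invariant has constant reduction on $\Delta_v$, although this is not needed for the discs of \cite{PapCM}. Take $N\geq3$ prime to $p$, and a connected component $\Delta'$ of the finite \'etale cover of $\Delta_v$ given by full level $N$ structures. It surjects onto $\Delta_v$. Its image in $Y(N)$ is connected and lies over one residue disc of the $j$-line, so it is contained in one residue disc $\Delta''$ of $Y(N)$. The universal curve satisfies (D2) on $\Delta''$. By Dwork's theorem, its Gauss--Manin connection has a basis of horizontal sections on all of $\Delta''$; see \cite[\S3]{KatzDwork}. As $\Delta'$ is connected, $T$ coincides with parallel transport in $\Delta''$ between the images of lifts of $s'$ and $\lambda$. The proof of Proposition~\ref{prop:finite} then applies with $\Delta''$ in place of $\Delta_v$.
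\end{remark}

\end{document}
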